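\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbf R}}
\newcommand{\bbZ}{{\mathbf Z}}
\newcommand{\bbQ}{{\mathbf Q}}
\newcommand{\bbC}{{\mathbf C}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Bnd}{Bnd}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundaries of small entropy]{Boundaries of small entropy\\ for free groups and surface groups}
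\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dodds and Furman gives, for random walks on free groups and surface groups, continuum many minimal and essentially free boundaries of every small entropy. A companion theorem describes cubes in the lattice of boundaries.

We give one short proof of both results, by showing that a small Lyapunov exponent forces certain stationary measures on products of spheres to be absolutely continuous. The proof needs a first moment in place of an exponential one, and covers every rank and genus from $2$ on. It produces $d$-cubes with edge entropies up to $\mathrm{const}/d$, which is the best possible order.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a countable group $\Gamma$ and a probability measure $\mu$ that is \emph{generating}, meaning that every element of $\Gamma$ is a product of elements of its support. The Poisson boundary records the behaviour of the $\mu$-random walk at infinity. Its equivariant measurable quotients are Furstenberg's $\mu$-\emph{boundaries} \cite{F73}, and the quotient relation makes them into a lattice $\Bnd(\Gamma,\mu)$. The basic invariant of a boundary $(X,\eta)$ is its \emph{Furstenberg entropy}
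\begin{equation}\label{e:entropy}
  h_\mu(X,\eta)=\sum_{\gamma\in\Gamma}\mu(\gamma)\int_X
  -\log\frac{\dd\gamma^{-1}_*\eta}{\dd\eta}\dd\eta .
\end{equation}
It is at most the Shannon entropy $H(\mu)$, see Kaimanovich--Vershik \cite{KV}.

Whether small positive entropies occur depends on the group. Nevo \cite{Nevo} excluded them for groups with property (T). For simple random walk on a free group, Bowen \cite{Bowen} realized every value below the maximal one by an ergodic stationary space. Boundaries are more constrained. Tamuz and Zheng \cite{TZ} studied those that come from quotient groups, and Bj\"orklund, Hartman and Oppelmayer \cite{BHO} used dense embeddings in locally compact groups to design walks whose Poisson boundaries have no proper non-trivial quotients. This paper concerns the results of Dodds and Furman \cite{DF}, in which the walk is given in advance and is almost arbitrary.

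\subsection{Main results}
We say that $\mu$ has a \emph{finite first moment} if $\sum\mu(\gamma)|\gamma|<\infty$ for a word length $|\cdot|$. This implies $H(\mu)<\infty$.

\begin{mthm}\label{T:A}
Let $\Gamma$ be a free group of finite rank at least $2$, or the fundamental group of a closed orientable surface of genus at least $2$. For every generating measure $\mu$ with a finite first moment there are $h_1>0$ and pairwise distinct $\mu$-boundaries
\[
  B_{s,t}\qquad (s\in[0,1],\ 0<t<h_1)
\]
with the following properties.
\begin{itemize}
\item $h_\mu(B_{s,t})=t$.
\item $\Gamma$ acts essentially freely on $B_{s,t}$.
\item $B_{s,t}$ is minimal: its only quotients are itself and the point $\{*\}$. Hence any two members of the family have trivial meet.
\end{itemize}
\end{mthm}

The cubes are spanned by the same boundaries.

\begin{mthm}\label{T:B}
The number $h_1$ and the family in Theorem~\ref{T:A} can be chosen so that the following holds for every $d\ge1$. Given distinct indices $(s_1,t_1),\dots,(s_d,t_d)$ with $t_1+\dots+t_d<2h_1$, put
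\[
  C^\omega=\bigvee_{i:\ \omega_i=1}B_{s_i,t_i}\qquad(\omega\in\{0,1\}^d).
\]
\begin{itemize}
\item These $2^d$ boundaries are distinct, and they exhaust the quotients of $C^{(1,\dots,1)}$.
\item $C^\omega\vee C^{\omega'}=C^{\omega\vee\omega'}$ and
      $C^\omega\wedge C^{\omega'}=C^{\omega\wedge\omega'}$.
\item $h_\mu(C^\omega)=\sum_i\omega_it_i$.
\item $\Gamma$ acts essentially freely on every $C^\omega$ except $C^{(0,\dots,0)}=\{*\}$.
\end{itemize}
\end{mthm}

Theorem~\ref{T:A} is the first main theorem of \cite{DF}, where $\mu$ has an exponential moment and free groups have rank at least $3$. The second main theorem of \cite{DF} further assumes rank at least $5$ or genus at least $3$. It asserts that there are cubes as above, indexed by $s\in[0,1]$ and by tuples with $0<t_i<Cd^{-a}$. Taking $s_i=(s+2i-2)/(2d)$ in Theorem~\ref{T:B} gives this with $C=h_1$ and $a=1$, and cubes with different $s$ share only $\{*\}$. No smaller $a$ is possible, since $\sum t_i\le H(\mu)$.

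\subsection{The approach}
The framework is that of \cite{DF}. One deforms a representation $\Gamma\to\SO(3)$ inside $\PSL_2(\bbC)$, without moving a subgroup that has a spectral gap, and lets $\Gamma$ act on the sphere or on a product of spheres. When the stationary measure is in the Lebesgue class, density of the image determines the quotients, and the intermediate value theorem adjusts the entropy.

In \cite{DF} the stationary density is the fixed point of a contraction in $L^2$, which exists when the deformation is small. This has to be followed by a negative moment bound for the density, a lower bound for the entropy in terms of the size of the deformation, and a rigidity statement that tells the boundaries apart. The cubes also require a spectral gap in $\SU(2)^d$ that is polynomial in $1/d$, whose proof is left unfinished there.

We use none of these steps. We assume instead that the Lyapunov exponent $\lambda$ of the Jacobian is small, and approximate the stationary measure by absolutely continuous measures of entropy at most $\lambda+o(1)$. The square roots of their densities are almost invariant unit vectors. By the spectral gap in $\SO(3)$ they are almost fixed by one compact operator. So they have a non-zero weak limit, and the stationary measure is not singular. It follows that it is in the Lebesgue class and that its entropy is $\lambda$.

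The hypothesis thus concerns the very number we want to prescribe, so no quantitative lower bound for entropy is needed. Compactness is a qualitative property, so the threshold does not depend on the number of spheres. The case of two spheres shows that the boundaries are distinct.

Several ingredients are borrowed. Bounding entropy by exponents through absolutely continuous approximations is Ledrappier's method \cite{L84}; see also \cite[\S2.1]{L26}. Passing from small entropy to almost invariant vectors is the idea behind \cite{Nevo}. A spectral gap modulo compact operators underlies the regularity theorems of Bourgain \cite{Bourgain}, Benoist--Quint \cite{BQ18}, Lequen \cite{Lequen} and Kogler \cite{Kogler}. The twist in \S\ref{s:family} is used for surface groups in \cite[\S6]{DF}, and pairs of conjugate diagonal subgroups, as in \S\ref{s:products}, appear in \cite[\S8]{DF}.

Beyond textbook material we quote two results, due to Furstenberg and to Bourgain--Gamburd, which are also part of the background of \cite{DF}. They are stated as Theorems~\ref{T:F} and~\ref{T:BG}.

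\section{Notation and preliminary facts}

From now on $\Gamma$ and $\mu$ are as in Theorem~\ref{T:A}.

\subsection{Products of spheres}
Let $G=\PSL_2(\bbC)=\PGL_2(\bbC)$ act on the Riemann sphere $S$, and let $K=\PSU(2)\cong\SO(3)$ be the group of rotations. We write $m$ for the $K^d$-invariant probability measure on $S^d$, and $\Jac g=\dd g_*^{-1}m/\dd m$ for the Jacobian of $g\in G^d$. The formula
\[
  \pi(g)f=(\Jac g^{-1})^{1/2}\cdot f\circ g^{-1}
\]
defines a continuous unitary representation of $G^d$ on $L^2(S^d,m)$. If $\eta=\psi^2m$ with $\psi\ge0$, then $g_*\eta=(\pi(g)\psi)^2m$. We denote by $H<G^d$ the diagonal copy of $K$, and by
\[
  E=\int_H\pi(k)\dd k
\]
the orthogonal projection onto the $H$-invariant vectors.

\subsection{Random walks}\label{ss:RW}
We recall some standard facts from \cite{F73}. A probability measure $\nu$ on a compact metrizable $\Gamma$-space $X$ is \emph{stationary} if it equals $\mu*\nu=\sum\mu(\gamma)\gamma_*\nu$. It is then quasi-invariant. If $\gamma_1,\gamma_2,\dots$ are independent with law $\mu$, the measures $(\gamma_1\cdots\gamma_n)_*\nu$ converge almost surely to a random \emph{limit measure} with expectation $\nu$. The space $(X,\nu)$ is a $\mu$-boundary precisely when the limit measure is almost surely a point mass $\delta_\xi$. In that case $\xi$ is the quotient map from the Poisson boundary, and the quotients of $(X,\nu)$ correspond to the $\Gamma$-invariant von Neumann subalgebras of $L^\infty(X,\nu)$, ordered by inclusion.

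\begin{theorem}[Furstenberg \cite{F63,F73}; see {\cite[Chapter 4]{BQ16}}]\label{T:F}
If $\Gamma$ acts on $S$ through a homomorphism to $G$ with dense image, then $S$ carries exactly one stationary measure, and this measure makes $S$ a $\mu$-boundary.
\end{theorem}

\subsection{Spectral gap}

\begin{theorem}[Bourgain--Gamburd \cite{BG}]\label{T:BG}
Let $k_1,k_2\in\SO(3)$ have algebraic entries and generate a free group of rank $2$. There is $\kappa>0$ such that, for every continuous unitary representation $\tau$ of $\SO(3)$ and every vector $f$,
\[
  \kappa\,\|f-\bar f\|\le\|\tau(k_1)f-f\|+\|\tau(k_2)f-f\|,
\]
where $\bar f$ is the projection of $f$ onto the invariant vectors.
\end{theorem}

In \cite{BG} the gap is stated for the functions of mean zero in $L^2(\SU(2))$. The form above follows by the Peter--Weyl theorem, since lifts of $k_1,k_2$ to $\SU(2)$ are again algebraic and free. Note that $\langle k_1,k_2\rangle$ is dense, because proper closed subgroups of $\SO(3)$ are virtually abelian.

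\section{A family of representations}\label{s:family}

Essential freeness requires injective representations, a point that is not addressed in \cite{DF}. We obtain them by two familiar devices: Galois conjugation, and generic injectivity in an algebraic family (compare \cite{DK}).

\begin{lemma}\label{L:sigma}
There is an injective homomorphism $\sigma:\Gamma\to\SO(3)$ whose values have algebraic entries.
\end{lemma}

\begin{proof}
Let $W$ be the reflection group of the hyperbolic triangle with all angles $\pi/5$. Its standard representation as a Coxeter group is faithful and defined over $\bbQ(\sqrt5)$. It preserves the form on $\bbR^3$ with diagonal entries $1$ and off-diagonal entries $-\cos(\pi/5)=-(1+\sqrt5)/4$. Changing the sign of $\sqrt5$ turns the latter into $(\sqrt5-1)/4\in(0,\frac12)$, so the form becomes positive definite. In an algebraic orthonormal basis we obtain an embedding in $\SO(3)$ of the orientation-preserving subgroup
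\[
  W^+=\langle x,y\mid x^5=y^5=(xy)^5=1\rangle .
\]
The map $W^+\to\bbZ/5\bbZ$ sending $x$ and $y$ to $1$ is injective on $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. Its kernel is therefore torsion-free, of Euler characteristic $5(2-3\cdot\frac45)=-2$. So the kernel is the surface group of genus $2$, which contains a copy of $\Gamma$.
\end{proof}

Let $a,b$ be two members of a free basis of $\Gamma$, or the generators $a_1,b_1$ in the presentation with the single relation $\prod[a_i,b_i]=1$. In both cases $a,b$ generate a free group of rank $2$, and hence so do
\[
  a\qquad\text{and}\qquad a'=bab^{-1}.
\]
Fix the constant $\kappa$ of Theorem~\ref{T:BG} for the pair $\sigma(a),\sigma(a')$. Conjugating $\sigma$ in $K$ preserves the conclusion of that theorem, so we may assume that $\sigma(a)$ fixes $0,\infty\in S$. It then commutes with $D_z=\diag(z,1)\in G$ for all $z\in\bbC^*$. Define
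\[
  \rho_z(b)=\sigma(b)D_z,\qquad \rho_z=\sigma\ \text{ on the other generators}.
\]
The images of $a$ and $a'$ do not depend on $z$. Neither does the image of $[a,b]=a(a')^{-1}$, so $\rho_z:\Gamma\to G$ is a homomorphism in the surface case too.

\begin{lemma}\label{L:injective}
For all but countably many $z$, the homomorphism $\rho_z$ is injective.
\end{lemma}

\begin{proof}
Let $\gamma\ne e$. Then $\rho_z(\gamma)$ is represented by a matrix of Laurent polynomials in $z$. This matrix is not scalar at $z=1$, so it is scalar for only finitely many $z$.
\end{proof}

Call $\bz=(z_1,\dots,z_d)$ \emph{admissible} if the $z_i$ are distinct and $|z_i|>1$. Given such a tuple, we let $\Gamma$ act on $S^d$ through $\rho_\bz=(\rho_{z_1},\dots,\rho_{z_d})$, and we abbreviate $\pi(\rho_\bz(\gamma))$ to $\pi(\gamma)$.

\begin{prop}\label{P:products}
For every admissible $\bz$:
\begin{enumerate}
\item the group $\rho_\bz(\Gamma)$ is dense in $G^d$;
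\item the operator $T=E\pi(b)E$ on $L^2(S^d,m)$ is compact.
\end{enumerate}
\end{prop}

For $d=1$ this is immediate, since $K$ is a maximal closed subgroup of $G$ and $E$ has rank one. The general case is proved in \S\ref{s:products}.

For $|z|>1$, Theorem~\ref{T:F} now gives a $\mu$-boundary $B_z=(S,\nu_z)$, with limit measure $\delta_{\xi_z}$. Let $\bz$ be admissible and let $\nu$ be any stationary measure on $S^d$; one exists by compactness. Its marginals are the $\nu_{z_i}$. So its limit measure has marginals $\delta_{\xi_{z_i}}$, and must be the point mass at $(\xi_{z_1},\dots,\xi_{z_d})$. Hence \emph{the law $\nu_\bz$ of this point is the only stationary measure on $S^d$}, and
\begin{equation}\label{e:join}
  (S^d,\nu_\bz)=B_{z_1}\vee\dots\vee B_{z_d}.
\end{equation}

\section{Regularity and entropy of stationary measures}

For $|z|>1$ define a function on $S$ and its mean, the Lyapunov exponent, by
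\[
  J_z=-\sum_\gamma\mu(\gamma)\log\Jac\rho_z(\gamma),
  \qquad
  \lambda(z)=\int_S J_z\dd\nu_z .
\]
Rotations have Jacobian $1$, while $|z|^{-2}\le\Jac D_z\le|z|^2$. For the word length in the chosen generators, the chain rule gives
\begin{equation}\label{e:jac}
  |\log\Jac\rho_z(\gamma)|\le 2|\gamma|\log|z| .
\end{equation}
Since $\mu$ has a first moment, $J_z(x)$ is jointly continuous in $z$ and $x$.

\begin{theorem}[Small exponent implies regularity]\label{T:regular}
There is $h_0>0$ such that, for every $d$ and every admissible $\bz$ with $\sum_i\lambda(z_i)<h_0$, the measure $\nu_\bz$ is equivalent to $m$ and
\[
  h_\mu(S^d,\nu_\bz)=\lambda(z_1)+\dots+\lambda(z_d).
\]
\end{theorem}

Fix an admissible $\bz$ and put
\[
  J(x)=-\sum_\gamma\mu(\gamma)\log\Jac\rho_\bz(\gamma)(x)=\sum_iJ_{z_i}(x_i),
\]
so that $\int J\dd\nu_\bz=\sum_i\lambda(z_i)$. Formula \eqref{e:entropy} defines $h_\mu(\eta)\in[0,\infty]$ for every probability measure $\eta\sim m$ on $S^d$, stationary or not. We first bound this quantity from above and from below.

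\begin{lemma}\label{L:upper}
Let $\eta\sim m$ be a probability measure such that
\begin{equation}\label{e:resolvent}
  \eta-\mu*\eta=\epsilon\,(m-\eta)
\end{equation}
for some $\epsilon\ge0$. Then $h_\mu(\eta)\le\int J\dd\eta$, with equality if $\epsilon=0$.
\end{lemma}

\begin{proof}
Write $\eta=e^um$. Then
\[
  -\log\frac{\dd\gamma_*^{-1}\eta}{\dd\eta}(x)
  =-\log\Jac\rho_\bz(\gamma)(x)+\bigl(u(x)-u(\gamma x)\bigr).
\]
We integrate against $\mu\times\eta$. The left side has integrable negative part, because $\log r\le r$. The Jacobian term is integrable by \eqref{e:jac}. Hence $u(x)-u(\gamma x)$ has integrable negative part, and its integral is $h_\mu(\eta)-\int J\dd\eta$.

Let $u_N$ be $u$ truncated at the levels $\pm N$. The positive and negative parts of $u_N(x)-u_N(\gamma x)$ increase to those of $u(x)-u(\gamma x)$. By monotone convergence,
\[
  h_\mu(\eta)-\int J\dd\eta
  =\lim_{N\to\infty}\int u_N\dd(\eta-\mu*\eta)
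  =\lim_{N\to\infty}\epsilon\int u_N\,(1-e^u)\dd m .
\]
The last integrand is nowhere positive, and both assertions follow.
\end{proof}

\begin{lemma}\label{L:lower}
There is $M>0$, independent of $d$ and $\bz$, such that for every probability measure $\eta=\psi^2m$ with $\psi>0$,
\[
  \|T\psi-\psi\|\le M\sqrt{h_\mu(\eta)} .
\]
\end{lemma}

\begin{proof}
Integrating the inequality $-\log r\ge2-2\sqrt r$ at $r=\dd\gamma_*^{-1}\eta/\dd\eta$ gives
\[
  h_\mu(\eta)\ge\sum_\gamma\mu(\gamma)\bigl(2-2\langle\pi(\gamma^{-1})\psi,\psi\rangle\bigr)
  =\sum_\gamma\mu(\gamma)\|\pi(\gamma)\psi-\psi\|^2 .
\]
For each $\gamma\in\Gamma$ fix a factorization $\gamma=\gamma_1\cdots\gamma_n$ with $\mu(\gamma_j)>0$, and put $M_\gamma=\sum_j\mu(\gamma_j)^{-1/2}$. By the triangle inequality,
\[
  \|\pi(\gamma)\psi-\psi\|\le M_\gamma\sqrt{h_\mu(\eta)} .
\]
The elements $\rho_\bz(a),\rho_\bz(a')$ are the copies of $\sigma(a),\sigma(a')$ in $H\cong\SO(3)$. So Theorem~\ref{T:BG}, applied to the restriction of $\pi$ to $H$, gives
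\[
  \|E\psi-\psi\|\le\kappa^{-1}(M_a+M_{a'})\sqrt{h_\mu(\eta)} .
\]
Finally $\|T\psi-\psi\|\le2\|E\psi-\psi\|+\|\pi(b)\psi-\psi\|$, because $E$ and $\pi(b)$ have norm $1$. Take $M=2\kappa^{-1}(M_a+M_{a'})+M_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:regular}]
Put $h_0=M^{-2}$. For $\epsilon>0$ the probability measure
\[
  \eta_\epsilon=\sum_{n\ge0}\frac{\epsilon}{(1+\epsilon)^{n+1}}\;\mu^{*n}*m
\]
is equivalent to $m$ and satisfies \eqref{e:resolvent}. By that equation, every weak-* limit point as $\epsilon\to0$ is stationary. Hence $\eta_\epsilon\to\nu_\bz$, and Lemma~\ref{L:upper} gives
\[
  \limsup_{\epsilon\to0}h_\mu(\eta_\epsilon)\le\int J\dd\nu_\bz<h_0 .
\]
Write $\eta_\epsilon=\psi_\epsilon^2m$ with $\psi_\epsilon>0$. By Lemma~\ref{L:lower}, $\limsup\|T\psi_\epsilon-\psi_\epsilon\|<1$. Since $\|\psi_\epsilon\|=1$, it follows that $\liminf\|T\psi_\epsilon\|>0$.

Pass to a sequence $\epsilon\to0$ along which $\psi_\epsilon$ converges weakly to some $\psi\in L^2$. As $T$ is compact, $T\psi_\epsilon\to T\psi$ in norm, so $\psi\ne0$. For continuous $f\ge0$, weak lower semicontinuity of the norm gives
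\[
  \int f\psi^2\dd m\le\lim\int f\psi_\epsilon^2\dd m=\int f\dd\nu_\bz .
\]
Thus $\nu_\bz\ge\psi^2m$, and $\nu_\bz$ has a non-zero absolutely continuous part.

Convolution with $\mu$ preserves both absolute continuity and singularity. So this part, once normalized, is stationary, and by uniqueness it equals $\nu_\bz$. Since $\nu_\bz$ is quasi-invariant, the set where its density is positive is $\Gamma$-invariant modulo $m$-null sets. It is then invariant under the closure $G^d$ of $\rho_\bz(\Gamma)$, hence conull. So $\nu_\bz\sim m$, and Lemma~\ref{L:upper} with $\epsilon=0$ gives the entropy.
\end{proof}

\section{Proof of Theorems~\ref{T:A} and~\ref{T:B}}

\subsection{Quotients}
The next lemma is a case of a well-known fact about dense subgroups, stated in \cite[\S6]{DF}. We include a direct proof. For $I\subset\{1,\dots,d\}$ we regard functions on $S^I$ as functions on $S^d$.

\begin{lemma}\label{L:quotients}
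For admissible $\bz$, the $\Gamma$-invariant von Neumann subalgebras of $L^\infty(S^d,m)$ are exactly the $2^d$ distinct algebras $L^\infty(S^I,m)$.
\end{lemma}

\begin{proof}
These algebras are clearly invariant and distinct. Let $\calA$ be any invariant one. The orbit maps of $G^d$ in $L^\infty$ are weak-* continuous, so $\calA$ is $G^d$-invariant by Proposition~\ref{P:products}(1). Convolution with a continuous approximate identity on $K^d$ shows that $\calA_0=\calA\cap C(S^d)$ is weak-* dense in $\calA$.

Write $x\approx y$ if $f(x)=f(y)$ for all $f\in\calA_0$. This equivalence relation is $G^d$-invariant. Let $I$ be the set of $i$ such that $x\approx y$ implies $x_i=y_i$. For $i\notin I$, take $x\approx y$ with $x_i\ne y_i$, and take $g$ in the $i$-th factor of $G^d$ that fixes $x_i$ and moves $y_i$. Then $y\approx x=gx\approx gy$, and the points $y$, $gy$ differ exactly in the $i$-th coordinate. The group $G^d$ is transitive on such pairs, so all such pairs are equivalent.

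Therefore $x\approx y$ if and only if $x_i=y_i$ for all $i\in I$. By the Stone--Weierstrass theorem $\calA_0=C(S^I)$, and so $\calA=L^\infty(S^I,m)$.
\end{proof}

\subsection{The range of the exponent}

\begin{lemma}\label{L:range}
The function $\lambda$ is continuous and positive on $\{|z|>1\}$, and it tends to $0$ as $|z|\to1$.
\end{lemma}

\begin{proof}
Let $z_n\to z$ with $|z|>1$. Every weak-* limit point of $\nu_{z_n}$ is stationary for $\rho_z$, so $\nu_{z_n}\to\nu_z$. Since $J_{z_n}\to J_z$ uniformly, $\lambda(z_n)\to\lambda(z)$. The limit as $|z|\to1$ follows from \eqref{e:jac}. If $\lambda(z)\le0$, then by Theorem~\ref{T:regular} the measure $\nu_z$ is equivalent to $m$ and has zero entropy. It is then $\Gamma$-invariant, which is impossible because its limit measure is a point mass.
\end{proof}

\subsection{Choice of parameters}
Put
\[
  h_1=\min\Bigl\{\frac{h_0}{2},\ \min_{|z|=2}\lambda(z)\Bigr\}>0 .
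\]
By Lemma~\ref{L:injective}, all but countably many of the segments $\{re^{i\theta}:1<r<2\}$ consist entirely of parameters for which $\rho_z$ is injective. Assign a different such segment to each $s\in[0,1]$. By Lemma~\ref{L:range} and the intermediate value theorem, for each $t\in(0,h_1)$ this segment contains a point $z(s,t)$ with $\lambda(z(s,t))=t$. Distinct pairs $(s,t)$ give distinct points. Define
\[
  B_{s,t}=B_{z(s,t)} .
\]

Let $(s_1,t_1),\dots,(s_d,t_d)$ be as in Theorem~\ref{T:B}, and put $z_i=z(s_i,t_i)$. Theorem~\ref{T:regular} applies to $\bz$ and to each of its non-empty subtuples. Together with \eqref{e:join}, it identifies $C^\omega$ with $S^I$, where $I=\{i:\omega_i=1\}$, carrying a measure that is equivalent to $m$ and has entropy $\sum_{i\in I}t_i$. By Lemma~\ref{L:quotients}, the map $\omega\mapsto C^\omega$ is an order isomorphism from $\{0,1\}^d$ onto the set of all quotients of $C^{(1,\dots,1)}$. It therefore preserves joins and meets.

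If $\gamma\ne e$, then each $\rho_{z_i}(\gamma)$ is a non-trivial M\"obius map and has at most two fixed points. So $\gamma$ has finitely many fixed points in $S^I$, and for $I\ne\emptyset$ they form a null set. This proves all the properties listed in Theorem~\ref{T:B}.

The case $d=1$ says that $B_{s,t}$ has entropy $t$, is essentially free and is minimal. The case $d=2$ applies to any two distinct indices, because $t+t'<2h_1$, and shows that the two boundaries differ. This proves Theorem~\ref{T:A}. \qed

\begin{remark}
For Theorem~\ref{T:A} alone one can take $d=1$ throughout and skip \S\ref{s:products}, because distinctness can also be seen directly. An isomorphism $B_z\to B_{z'}$ between members of the family commutes almost everywhere with $\sigma(a)$ and $\sigma(a')$, hence with every element of $K$. So it agrees almost everywhere with a $K$-equivariant map $S\to S$, which is the identity or the antipodal map. These two maps conjugate $D_z$ to $D_z$ and to $D_{1/\bar z}$. Equivariance under $b$ and $|z|,|z'|>1$ now force $z'=z$.
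\end{remark}

\section{Density and compactness for products}\label{s:products}

It remains to prove Proposition~\ref{P:products} for all $d$. Fix an admissible $\bz$, and let
\[
  D=(D_{z_1},\dots,D_{z_d}),\qquad
  H'=\rho_\bz(b)^{-1}H\rho_\bz(b)=D^{-1}HD .
\]

\begin{lemma}\label{L:generate}
The subgroups $H$ and $H'$ generate $G^d$ as an abstract group.
\end{lemma}

\begin{proof}
All three are connected Lie groups. So it suffices to show that the Lie algebras of $H$ and $H'$ generate the real Lie algebra $\sltwo(\bbC)^d$, and we may check this after complexifying. The map $Y\mapsto(Y,-Y^*)$ identifies the complexification with
\[
  \sltwo(\bbC)^{2d}=\sltwo(\bbC)\otimes\bbC^{2d}.
\]
The complexified Lie algebra of $H$ becomes $\sltwo(\bbC)\otimes(1,\dots,1)$. That of $H'$ consists of the tuples $(D_{w_j}^{-1}YD_{w_j})_{j\le2d}$ with $Y\in\sltwo(\bbC)$, where
\[
  w=(z_1,\dots,z_d,\ 1/\bar z_1,\dots,1/\bar z_d).
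\]
In particular it contains $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\otimes w$.

Let $\mathfrak l$ be the complex Lie algebra that these two generate. The set of $Y$ with $Y\otimes w\in\mathfrak l$ is a non-zero ideal, so it is all of $\sltwo(\bbC)$. Thus the subspace
\[
  R=\{v\in\bbC^{2d}:\ \sltwo(\bbC)\otimes v\subset\mathfrak l\}
\]
contains $(1,\dots,1)$ and $w$. It is closed under coordinatewise products, because $[Y\otimes v,Y'\otimes v']=[Y,Y']\otimes vv'$ and brackets span $\sltwo(\bbC)$. Admissibility makes the coordinates of $w$ distinct, so polynomial interpolation gives $R=\bbC^{2d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:products}]
(1) The elements $\rho_\bz(a),\rho_\bz(a')$ generate a dense subgroup of $H$. So the closure of $\rho_\bz(\Gamma)$ contains $H$, hence also $H'$, and Lemma~\ref{L:generate} applies.

(2) By Lemma~\ref{L:generate}, for some $N$ the multiplication map
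\[
  (H\times H')^N\longrightarrow G^d
\]
has an image of positive Haar measure. By Sard's theorem it is a submersion at some point. It is real analytic on a connected manifold, so it is a submersion almost everywhere. It therefore sends the Haar probability measure to a measure with a density $F\in L^1(G^d)$. The average of $\pi$ over $H'$ is $E'=\pi(b)^{-1}E\pi(b)$, and $T^*T=EE'E$. Hence
\[
  (T^*T)^N=(EE')^NE=\pi(F)E,
  \qquad\text{where}\quad \pi(F)=\int_{G^d}F(g)\pi(g)\dd g .
\]

We recall why $\pi(F)$ is compact for every $F\in L^1(G^d)$. Since $\|\pi(F)\|\le\|F\|_1$, we may assume $F\in C_c(G^d)$. Choose a right $K^d$-invariant $F_1\in C_c(G^d)$ with $|F|\le F_1$. As $K^d$ is transitive on $S^d$,
\[
  |\pi(F)f|\le\pi(F_1)|f|=\Bigl(\int|f|\dd m\Bigr)\cdot\pi(F_1)\one ,
\]
and the function $\pi(F_1)\one$ is bounded. So $\pi(F)$ maps $L^2$ boundedly into $L^\infty$, which makes it a Hilbert--Schmidt operator.

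Thus the self-adjoint operator $T^*T$ has a compact power. By the spectral theorem it is compact, and so is $T$.
\end{proof}

\end{document}
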